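# Global Sensorless Tracking Control of Induction Motors with Unknown Load: An ISS Design

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study speed and flux tracking for the fifth-order voltage-fed induction motor when only the stator currents are measured and both the load torque and the initial flux are unknown. The closed-loop guarantees available for this problem are local. We construct a smooth twelfth-order controller under which, from every initial state, all signals remain bounded and the tracking and estimation errors converge exponentially. Load perturbations of any size act on the errors through a linear input-to-state stability (ISS) gain. The motor parameters are known and no friction is assumed. The only excitation hypothesis is that the reference flux keeps turning for each load in a known interval. The design combines a saturated load estimator with a dynamic gain, and the analysis rests on a small-gain loop that is sublinear at infinity. For constant references the excitation hypothesis is also necessary, apart from degenerate boundary cases.

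## 1 Introduction

Controlling an induction motor without a shaft sensor is a long-standing benchmark of nonlinear output feedback [1,2]. The speed and the rotor flux are both unmeasured and enter the model through their product. The load is unknown, and observability depends on the trajectory [3,4].

Rigorous closed-loop results fall into two groups. The first achieves semiglobal or global tracking but takes the flux as available, which in practice means integrating the stator equation from a known initial value [5,6]. The second uses the currents alone and is local. Exponential tracking on an explicit domain of attraction was obtained in [7] for a known load. An unknown load was treated in [8,9], essentially under the condition of nonzero stator frequency. An unknown rotor resistance was added in [10]; see also [1,11].

Globally convergent *observers* were later derived from the dynamics of the squared flux norm [12,13]. They assume that the motor signals are bounded and exciting, and [13] names their use in closed loop as a remaining challenge. To our knowledge, it has been open whether currents alone permit global tracking with unknown flux and load. The difficulty is circular. Wrong estimates may remove the excitation needed to correct them, and meanwhile the load may drive the rotor to a speed at which the controller has almost no authority.

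We break this circle with an idea of Wang and Kellett [14], developed for immersion and invariance (I&I) adaptive control [15] with full state measurement. They saturate the estimate where it enters the model, and use a dead-zone term to return it to the known parameter set. Monotonicity and excitation are then needed only along the reference, and an ISS small-gain argument [16] closes the loop. In our setting the saturation makes the commanded flux turn whatever the estimator does. After an I&I-type shift, this rotation damps the speed error on average. The gain assignment of [14] is unavailable because the speed is not measured. We replace it by a dynamic gain, in the spirit of [17], and prove that the resulting loop gain is sublinear. Finally, we deduce excitation of the flux estimator from the closed-loop equations.

The outcome, Theorem 1, solves the global problem for known motor parameters. It extends the local guarantees of [7–9] to all initial states, under a rotation condition on the references, and adds ISS with respect to the load. Unlike [10], it does not adapt the rotor resistance. Two further ingredients are borrowed. The flux regression is a known-parameter version of that in [12,13]. The load estimate is the classical slip compensation [2], and the use of the motor's own damping in place of a speed estimate appears in the local design [9].

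Section 2 states the problem and Section 3 gives the controller. Section 4 establishes stability and robustness, and Section 5 examines the excitation hypothesis. Section 6 concludes. The longer proofs are collected in the Appendix.

## 2 Preliminaries

### 2.1 Notations and definitions

We identify $\mathbb R^2$ with $\mathbb C$ and write $j$ for the imaginary unit. Set $\langle z,z'\rangle=\mathrm{Re}(\bar z z')$ and $z\wedge z'=\mathrm{Im}(\bar z z')$, so that $z\wedge jz'=\langle z,z'\rangle$. The *oscillation* of a real function on a compact interval is its maximum minus its minimum. The essential supremum of $|d|$ is $\|d\|$, and $D^+$ is the upper right Dini derivative. Differential relations hold almost everywhere.

### 2.2 Problem formulation

In the stator frame, the standard motor model [1] can be written as

$$
\begin{aligned}
\dot\lambda&=u-R_s i, \qquad \lambda=\phi+\sigma i,\\
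\dot\phi&=(-\alpha+j\omega)\phi+Ri,\\
\dot\omega&=\mu\,\phi\wedge i-\theta-d(t).
\end{aligned}\tag{1}
$$

Here $u,i,\lambda,\phi\in\mathbb C$ are the stator voltage, stator current, stator flux and scaled rotor flux, and $\omega\in\mathbb R$ is the electrical rotor speed. The positive constants $R_s,R,\sigma,\alpha,\mu$ are known. The normalized load consists of an unknown constant $\theta$ and an unknown measurable perturbation $d$ with $\|d\|<\infty$. Only $i$ is measured.

With $b=R/\sigma$, $a=\alpha+b$ and $m=\mu/R$, we have

$$
\dot\phi=(-a+j\omega)\phi+b\lambda,\qquad \mu\,\phi\wedge i=m\,\phi\wedge(b\lambda).\tag{2}
$$

The goal is to make $\omega$ track $\omega_r(t)$ and $|\phi|$ track $F(t)$.

**Assumption 1.** The load $\theta$ lies in a known interval $\Theta=[\theta_-,\theta_+]$. The references $\omega_r$ and $F$ are known $C^2$ functions, bounded together with their first two derivatives, and $F\ge F_0>0$.

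Equation (1) gives $\phi\wedge\dot\phi=\omega|\phi|^2+R\,\phi\wedge i$. Under exact tracking with $d=0$, the flux therefore turns at the frequency

$$
\Omega(t,\theta)=\omega_r(t)+\frac{\theta+\dot\omega_r(t)}{mF(t)^2}.\tag{3}
$$

**Assumption 2.** There is $T>0$ such that, for all $t\ge0$ and $\theta\in\Theta$, the function $t'\mapsto\int_t^{t'}\Omega(\tau,\theta)\,d\tau$ has oscillation at least $3\pi$ on $[t,t+T]$.

**Remark 1.** Assumption 2 involves only the references and $\Theta$. It allows speed reversals and intervals of zero frequency. For constant references it says that $\Omega$ does not vanish on $\Theta$. □

We let $\Omega_M$ be the supremum of $|\Omega(t,\theta)|$ over $t\ge0$ and $\theta\in[\theta_--1,\theta_++1]$.

## 3 The Sensorless Controller

The controller has two design parameters: a small $\gamma\in(0,1]$ and a large $L_0\ge1$.

### 3.1 The load estimator design

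Let $\mathrm{sat}:\mathbb R\to[\theta_--\gamma,\theta_++\gamma]$ be smooth, with $0\le\mathrm{sat}'\le1$. It equals the identity on $\Theta$, and $\mathrm{sat}'$ vanishes outside $[\theta_--2\gamma,\theta_++2\gamma]$. Put $\mathrm{dz}(s)=s-\mathrm{sat}(s)$. With the flux estimate $\hat\phi$ defined in (8) below, we take

$$
\begin{aligned}
\dot y&=\gamma(\mu\,\hat\phi\wedge i-\dot\omega_r-y),\\
\dot s&=\gamma(\mathrm{sat}\,y-\mathrm{sat}\,s)-\gamma\,\mathrm{dz}(s)=\gamma(\mathrm{sat}\,y-s).
\end{aligned}\tag{4}
$$

The saturated estimate generates the commanded flux

$$
\phi_r=Fe^{j\rho},\qquad \dot\rho=\Omega(t,\mathrm{sat}\,s),\tag{5}
$$

where only $\rho$ modulo $2\pi$ needs to be stored. The associated feedforward term is

$$
z_r=\dot\phi_r+(a-j\omega_r)\phi_r=\Big(\dot F+aF+j\,\frac{\mathrm{sat}\,s+\dot\omega_r}{mF}\Big)e^{j\rho}.\tag{6}
$$

It satisfies $m\,\phi_r\wedge z_r=\mathrm{sat}\,s+\dot\omega_r$.

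**Lemma 1.** *Let Assumptions 1 and 2 hold, and let*

$$
\gamma T\big(1+T(\theta_+-\theta_-+3)\big)\le \tfrac{\pi}{2}mF_0^2.\tag{7}
$$

*Whatever the signal $y$, we have $|\dot\rho|\le\Omega_M$, and $\rho$ has oscillation at least $5\pi/2$ on every interval of length $T$.*

*Proof.* The bound on $\dot\rho$ is immediate. Wherever $\mathrm{sat}'(s)\ne0$, we have $|\dot s|\le\gamma(\theta_+-\theta_-+3)$. Hence on $[t,t+T]$ the signal $\mathrm{sat}\,s$ stays within $\gamma(1+T(\theta_+-\theta_-+3))$ of the point $\theta'\in\Theta$ nearest to $\mathrm{sat}\,s(t)$. By (3) and (7), the integral of $|\dot\rho-\Omega(\cdot,\theta')|$ over this interval is at most $\pi/2$. Now apply Assumption 2 to $\theta'$. □

### 3.2 The flux feedback design

We introduce the states $\xi\in\mathbb C$ and $L\in[L_0,\infty)$, and define

$$
\hat\lambda=\frac{z_r+L\xi}{b},\qquad \hat\phi=\hat\lambda-\sigma i,\qquad e=\hat\phi-\phi_r.\tag{8}
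$$

With $V=|e|^2+|\xi|^2+\langle e,\xi\rangle$, their dynamics are

$$
\dot\xi=-L(e+\xi),\qquad \dot L=L^2V-\gamma(L-L_0).\tag{9}
$$

The half-line $L\ge L_0$ is forward invariant. The quadratic form $V$ satisfies

$$
\tfrac12(|e|^2+|\xi|^2)\le V\le\tfrac32(|e|^2+|\xi|^2),\quad |e|^2\le\tfrac43V,\quad |e||\xi|\le V,\quad |2e+\xi|^2\le4V.
$$

Let $\ell=\log(L/L_0)\ge0$. Then $\dot\ell=LV-\gamma(1-e^{-\ell})$ and $\frac{d}{dt}L^{-1}=-V+\gamma(L-L_0)/L^2$. Integration gives, as long as the solution exists,

$$
\int_{t'}^{t}LV\le\ell(t)+\gamma(t-t'),\qquad \int_{t'}^{t}V\le\frac{1+\gamma(t-t')}{L_0}.\tag{10}
$$

**Remark 2.** The second bound in (10) makes $e$ small on average, however large the speed and the estimation errors are. The main task is to show that $L$ does not escape to infinity in the process. □

### 3.3 The flux estimator design

Write $v=u-R_si$. For $k=1,2$ we use filter states $p_k\in\mathbb C$ and $q_k\in\mathbb R$, with

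$$
\begin{aligned}
g_k&=p_k+k\sigma i, & \dot p_k&=-kg_k+k(2\alpha\sigma+R)i+(2\alpha-k)v,\\
n_k&=q_k+\tfrac k2\sigma^2|i|^2, & \dot q_k&=-kn_k+\langle p_k,v\rangle+k\sigma(\alpha\sigma+R)|i|^2.
\end{aligned}\tag{11}
$$

Set $H=g_1-g_2$ and $\varepsilon=\langle H,\hat\lambda\rangle+n_2-n_1$. The control law is

$$
u=R_si+v,\qquad v=\dot{\hat\lambda}+\frac{H\varepsilon}{1+|H|^2}.\tag{12}
$$

By (4)–(6) and (9), $\dot{\hat\lambda}=(\dot z_r+\dot L\xi+L\dot\xi)/b$ is an explicit function of $t$, $i$ and the controller state. So (12) involves neither an algebraic loop nor a derivative of the measurement.

For the analysis, define

$$
c=\hat\lambda-\lambda=\hat\phi-\phi,\qquad \delta_k=\alpha|\lambda|^2-\langle g_k,\lambda\rangle+n_k,\qquad h_k=2\alpha\lambda-g_k,
$$

and let $h_0=(\alpha+j\omega)\phi$ and $W=|c|^2+\delta_1^2+\delta_2^2$. The next lemma is proved in Appendix A.

**Lemma 2.** *Along every closed-loop solution, $H=h_2-h_1$, $\varepsilon=\langle H,c\rangle+\delta_2-\delta_1$, and*

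$$
\dot\delta_k=-k\delta_k,\qquad \dot h_k=k(h_0-h_k),\qquad \dot c=-\frac{H\varepsilon}{1+|H|^2},\tag{13}
$$

$$
\dot W\le-\frac{\varepsilon^2}{1+|H|^2}-\frac{\delta_1^2+\delta_2^2}{2}.\tag{14}
$$

*Moreover, $|\dot c|\le2\sqrt W$ and $\int_{t_1}^t|\dot c|^2\le W(t_1)-W(t)$.*

## 4 Global Stability and Robustness Analysis

Put $\tilde\omega=\omega-\omega_r$ and

$$
x=(e,\xi,\tilde\omega,y-\theta,s-\theta,\ell,c,\delta_1,\delta_2),\qquad h=(h_1,h_2).
$$

At each time, $(x,h,\rho)$ is a global set of coordinates for the closed loop. Let $\mathcal F_r$ be the family of maximal solutions, with arbitrary $t_0\ge0$ and $\theta\in\Theta$, for which $|x(t_0)|+|h(t_0)|+\|d\|\le r$.

We use two kinds of generic constants.

- $C$ depends only on the problem data, on $\gamma$ and, where indicated, on a bound $M$ for $W$. It never depends on $L_0$, $r$ or $d$.
- $K$ may also depend on $L_0$ and $r$, but is uniform over $\mathcal F_r$.

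Assumptions 1 and 2 and condition (7) are in force. We also take $L_0\ge 8/(3\kappa)$, where $\kappa=\pi F_0^2/(2T\Omega_M)$.

### 4.1 Boundedness

Let $\psi=\phi_r-c$, so that $\phi=\psi+e$, and let $f_0=(\alpha-j\omega_r)c+\dot c$. From (2), (6) and (8),

$$
\begin{aligned}
\dot e=L\xi+f,\qquad f&=(-a+j\omega)e+j\tilde\omega\phi_r+(\alpha-j\omega)c+\dot c\\
&=(-a+j\omega)e+j\tilde\omega\psi+f_0.
\end{aligned}\tag{15}
$$

Together with (9), this gives

$$
\dot V=-LV+\langle2e+\xi,f\rangle\le-LV+2\sqrt V\,|f|.\tag{16}
$$

With $\zeta=z_r-bc$, the speed error obeys

$$
\dot{\tilde\omega}=m(\psi+e)\wedge(\zeta+L\xi)-\theta-d-\dot\omega_r.\tag{17}
$$

The term $mL\,\psi\wedge\xi$ is removed by the shift

$$
\eta=\tilde\omega-m\,\psi\wedge e.
$$

Indeed, (15) and (17) yield

$$
\dot\eta=-A\eta+mL\,e\wedge\xi+\mathrm{sat}\,s-\theta-d+\Delta,\qquad A=m\big(|\psi|^2+\langle\psi,e\rangle\big),\tag{18}
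$$

where

$$
\Delta=m\big[\psi\wedge\zeta-\phi_r\wedge z_r+e\wedge\zeta-\dot\psi\wedge e+(a-A)\,\psi\wedge e-\omega_r\langle\psi,e\rangle-\psi\wedge f_0\big].
$$

If $W\le M$, then $\psi$, $\dot\psi$ and $\zeta$ are bounded by $C$, and

$$
|\tilde\omega-\eta|\le C\sqrt V,\qquad |f_0|\le C\sqrt W,\qquad |\Delta|\le C(\sqrt V+V+\sqrt W).\tag{19}
$$

The following lemma, proved in Appendix B, gives the three gains in the loop formed by $\eta$, $V$ and $\ell$.

**Lemma 3.** *Consider a solution on $[t_1,t_2]$ with $W(t_1)\le M$. Let $\bar\eta$, $\bar V$ and $\bar\ell$ be upper bounds for $|\eta|$, $V$ and $\ell$ on this interval. Then, with $C$ depending on $M$, for all $t\in[t_1,t_2]$,*

$$
|\eta(t)|\le Ce^{-m\kappa(t-t_1)/4}|\eta(t_1)|+C(1+\|d\|+\bar\ell),\tag{20}
$$

$$
V(t)\le3V(t_1)+C(1+\bar\eta)^{2/3},\tag{21}
$$

$$
\ell(t)\le\max\big\{\ell(t_1)+2V(t_1)-\tfrac\gamma4(t-t_1),\ 2\bar V+C\log(2+\bar\eta+\bar V)\big\}.\tag{22}
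$$

*The term $3V(t_1)$ in (21) can be dropped when $t\ge t_1+1$.*

Because of the exponent $2/3$, the small-gain condition holds for large signals, whatever the size of the constants.

**Lemma 4.** *Every solution in $\mathcal F_r$ exists on $[t_0,\infty)$ and satisfies $|x|+|h|+|i|+|u|\le K$ and $|\dot x|\le K(|x|+|d|)$.*

*Proof.* Apply Lemma 3 with $t_1=t_0$ and $M=r^2$ on a compact interval of existence, taking the bars to be the maxima. We obtain

$$
\bar\eta\le K(1+\bar\ell),\qquad \bar V+\bar\ell\le K(1+\bar\eta)^{2/3}.
$$

Hence $\bar\eta+\bar V+\bar\ell\le K$, independently of the interval. It follows that $\omega$, $\hat\lambda$, $i$ and $\phi$ are bounded by $K$. The states $y$, $s$ and $h_k$ are outputs of stable linear filters with bounded inputs. Thus the whole state and $u$ are bounded, and the solution is global. The bound on $\dot x$ follows by inspection of (4), (9), (13), (15) and (17), using $m\,\phi_r\wedge z_r=\mathrm{sat}\,s+\dot\omega_r$ and $|\mathrm{sat}\,z-\theta|\le|z-\theta|$. □

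### 4.2 Closed-loop excitation

We next show that the flux estimator converges, although nothing has been assumed about its regressor $H$. The proof is in Appendix C.

**Lemma 5.** *There is $\gamma_0>0$, depending only on the problem data, such that the following holds for $\gamma\le\gamma_0$. For each $r$ there are $S>0$ and $\varkappa\in(0,1)$ such that $W(t+S)\le\varkappa W(t)$ for all solutions in $\mathcal F_r$ and all $t\ge t_0$.*

**Remark 3.** The mechanism is geometric. A constant error $c\neq0$ can escape detection only if $\langle c,(\alpha+j\omega)\hat\phi\rangle$ is constant. Whatever the value of $\omega$, this quantity is positive when $\hat\phi$ points along $c$ and negative when $\hat\phi$ points along $-c$. So it cannot be constant while $\hat\phi$ makes a full turn. □

### 4.3 The main result

Lemmas 3–5 lead to the following theorem, proved in Appendix D.

**Theorem 1.** *Let Assumptions 1 and 2 hold, and consider the motor (1) with the controller (4)–(6), (8), (9), (11), (12). There is $\gamma^\star>0$ such that, for each $\gamma\in(0,\gamma^\star]$ and all sufficiently large $L_0$, there exist $\nu,G>0$ with the following property. For every $r>0$ there is $K$ such that each solution in $\mathcal F_r$ exists on $[t_0,\infty)$, has bounded state and input, and satisfies*

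$$
|x(t)|\le Ke^{-\nu(t-t_0)}\big(|x(t_0)|+\|d\|\big)+G\|d\|,\qquad t\ge t_0.\tag{23}
$$

**Remark 4.** The parameters $\gamma$ and $L_0$, the rate $\nu$ and the gain $G$ do not depend on the initial state or on $\|d\|$. Since $\big||\phi|-F\big|\le|\phi-\phi_r|=|e-c|$, estimate (23) covers the speed error, the flux modulus error and field orientation. For $d=0$ these errors converge exponentially from every initial state. So do the estimation errors $\hat\phi-\phi$ and $y-\theta$, and $L$ returns to $L_0$. □

## 5 Sharpness of the Rotation Condition

Let $\omega_r$ and $F$ be constant, and put $\theta_0=-mF^2\omega_r$. Assumption 2 then holds if and only if $\theta_0\notin\Theta$. The indistinguishability of motor states at zero frequency is well known [3,4]. We record its consequence for feedback.

**Proposition 1.** *Suppose that $\theta_0$ is an interior point of $\Theta$, or that $\theta_0\in\Theta$ and $\omega_r\notin\{0,\pm\alpha\}$. With $d=0$, no dynamic feedback from $i$ has both of the following properties:*

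1. *for $\theta=\theta_0$, some closed-loop solution satisfies $\omega\equiv\omega_r$ and $|\phi|\equiv F$;*
2. *for every $\theta\in\Theta$, all closed-loop solutions satisfy $\omega\to\omega_r$.*

*Proof.* Along the solution in property 1, the flux is constant by (3). Hence $i=(\alpha-j\omega_r)\phi/R$ and $u=R_si$ are constant. For any constant $\omega'$, set

$$
\phi'=\frac{Ri}{\alpha-j\omega'},\qquad \theta'=-\mu R|i|^2\frac{\omega'}{\alpha^2+\omega'^2}.
$$

Then $(i,\phi',\omega')$ is an equilibrium of (1) with the same input and the load $\theta'$. Together with the original controller trajectory, it forms a closed-loop solution.

If $\omega_r\notin\{0,\pm\alpha\}$, then $\omega'=\alpha^2/\omega_r$ differs from $\omega_r$ and gives $\theta'=\theta_0$. If $\theta_0$ is interior, any $\omega'\neq\omega_r$ close to $\omega_r$ gives $\theta'\in\Theta$. In both cases property 2 fails. □

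Estimate (23) implies both properties, the first by taking $x(t_0)=0$. For constant references, Assumption 2 is therefore necessary and sufficient for these two properties, except possibly when $\theta_0$ is an endpoint of $\Theta$ and $\omega_r\in\{0,\pm\alpha\}$. An arbitrarily small modulation of the flux reference removes the obstruction.

**Corollary 1.** *Let $\omega_r\neq0$ be constant, let $\Theta$ be any compact interval, and let $F_1$ be a positive, nonconstant, periodic $C^2$ function. For all sufficiently small $\epsilon>0$, Theorem 1 applies with $F(t)=F_1(\epsilon t)$.*

*Proof.* For no $\theta$ does $\omega_r+\theta/(mF_1^2)$ vanish identically. The oscillation of its primitive over one period is therefore positive and continuous in $\theta$, so it has a positive minimum on $\Theta$. The time scaling multiplies this oscillation by $1/\epsilon$. For small $\epsilon$, Assumption 2 thus holds with $T$ equal to two periods of $F$. □

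## 6 Conclusions

Stator currents alone suffice for global speed and flux tracking of an induction motor with unknown initial flux and unknown load. Convergence is exponential, and load perturbations enter through a linear ISS gain. The result is structural: the parameters are chosen conservatively, and voltage limits, magnetic saturation and measurement noise are not modelled. Global tracking with unknown resistances, and at standstill under zero load, is not settled here.

## Appendix A. Proof of Lemma 2

We have $\sigma\frac{di}{dt}=v-\dot\phi$ and $h_0=\dot\phi-Ri+2\alpha\phi$. Hence (11) gives

$$
\dot h_k=2\alpha v-\dot p_k-k(v-\dot\phi)=k\big(g_k-(2\alpha\sigma+R)i+\dot\phi\big)=k(h_0-h_k).
$$

Next, $\delta_k=\alpha|\lambda|^2-\langle p_k,\lambda\rangle+\frac k2(|\phi|^2-|\lambda|^2)+q_k$, and (1) implies

$$
\tfrac12\tfrac{d}{dt}|\phi|^2=-\alpha|\lambda|^2+(2\alpha\sigma+R)\langle\lambda,i\rangle-\sigma(\alpha\sigma+R)|i|^2.
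$$

Differentiating $\delta_k$ and substituting (11) gives

$$
\dot\delta_k=k\langle g_k,\lambda\rangle-k\alpha|\lambda|^2-kn_k=-k\delta_k.
$$

The formulas for $H$ and $\varepsilon$ follow from the definitions, and the formula for $\dot c$ follows from (12). Consequently,

$$
\tfrac{d}{dt}|c|^2=-\frac{2\varepsilon(\varepsilon-\delta_2+\delta_1)}{1+|H|^2}\le-\frac{\varepsilon^2}{1+|H|^2}+\tfrac32\delta_1^2+3\delta_2^2,
$$

which proves (14). The last claims follow from $|\dot c|\le|c|+\frac12|\delta_2-\delta_1|$ and $|\dot c|^2\le\varepsilon^2/(1+|H|^2)$. ∎

## Appendix B. Proof of Lemma 3

By (14), $W\le M$ on $[t_1,t_2]$, so (19) applies.

*Proof of (20).* Consider a window $[t',t'+T]\subset[t_1,t_2]$. By Lemma 1, the set of times in it at which $\langle c(t'),\phi_r\rangle\le0$ has measure at least $\pi/\Omega_M$. At these times $|\phi_r-c(t')|\ge F_0$. Throughout the window,

$$
|\psi|^2\ge\tfrac12|\phi_r-c(t')|^2-T\int_{t'}^{t'+T}|\dot c|^2.
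$$

Integrating, summing over consecutive windows and using Lemma 2, we obtain for $t_1\le t'\le t\le t_2$

$$
\int_{t'}^t|\psi|^2\ge\kappa(t-t'-T)-T^2M.
$$

By (10) and $L_0\ge8/(3\kappa)$, we also have $\int_{t'}^t|e|^2\le\frac\kappa2(1+t-t')$. Since $A\ge\frac m2(|\psi|^2-|e|^2)$, it follows that

$$
\int_{t'}^tA\ge\frac{m\kappa}4(t-t')-C.
$$

The forcing in (18) is at most $C(1+\|d\|+LV)$. By (10), the integral of $LV$ over any interval of length at most one is at most $\bar\ell+1$. Variation of constants gives (20).

*Proof of (21).* Let $N=|e|^2+|\xi|^2$. The term $j\omega e$ is orthogonal to $e$, so (9), (15) and (19) give

$$
\dot N=-2L|\xi|^2-2a|e|^2+2\langle e,j\tilde\omega\psi+f_0\rangle\le C(1+\bar\eta)\sqrt V+CV.
$$

Put $\tau=(1+\bar\eta)^{-2/3}\le1$. By (10), $\int V\le2$ over any interval of length at most $\tau$. If $t\ge t_1+\tau$, choose $t'\in[t-\tau,t]$ with $V(t')\le2/\tau$. Otherwise take $t'=t_1$. The Cauchy–Schwarz inequality gives $\int_{t'}^t\sqrt V\le\sqrt{2\tau}$. Therefore

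$$
V(t)\le3V(t')+C(1+\bar\eta)\sqrt\tau+C\le3V(t')+C(1+\bar\eta)^{2/3}.
$$

This proves (21) and the last assertion of the lemma.

*Proof of (22).* By (15) and (19), $|f|\le\bar f:=C(2+\bar\eta+\bar V)^2$. From (16), $\dot V\le-\frac12LV+2\bar f^2/L$. Hence $Z=\ell+2V$ satisfies

$$
\dot Z\le\frac{4\bar f^2}{L}-\gamma(1-e^{-\ell}).
$$

Let $\ell^\sharp=\log(2+16\bar f^2/\gamma)$. Whenever $Z\ge\ell^\sharp+2\bar V$, we have $\ell\ge\ell^\sharp$, and then $\dot Z\le-\gamma/4$ because $L_0\ge1$. Thus

$$
Z(t)\le\max\{Z(t_1)-\tfrac\gamma4(t-t_1),\ \ell^\sharp+2\bar V\}.
$$

Since $\ell^\sharp\le C\log(2+\bar\eta+\bar V)$, this gives (22). ∎

## Appendix C. Proof of Lemma 5

Put $T'=T+2$ and

$$
C_1=T'\Big(4+6(a+\alpha)+2\sqrt3\,\sup_t|\alpha+j\omega_r|F\Big).
$$

Choose $\gamma_0\le1$ so that, for all $\gamma\le\gamma_0$,

$$
3\gamma T'+C_1\sqrt\gamma\le\frac{F_0^2}{4},\qquad 3\gamma T'<\frac{\pi F_0^2}{48\,\Omega_M}.\tag{24}
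$$

Let $S$ be a positive integer multiple of $T'$ such that $\gamma S$ exceeds the bound on $\ell$ from Lemma 4. By (10), $\int LV\le2\gamma S$ over each interval of length $S$.

*Step 1: a limit trajectory.* Suppose that no $\varkappa$ works for this $S$. After time shifts, there is a sequence of solution segments on $[0,S]$, indexed by $n$, with $W_n(0)>0$ and $W_n(S)/W_n(0)\to1$.

By Lemma 4, the functions $e,\xi,L,\omega,c,h_1,h_2,F,\omega_r$ are uniformly bounded and uniformly Lipschitz. The same holds for $\rho$, normalized by $\rho(0)\in[0,2\pi)$. Pass to a subsequence along which they all converge uniformly.

By Lemma 2 and the boundedness of $H$, the functions $\varepsilon$, $\delta_k$ and $\dot c$, each divided by $\sqrt{W_n(0)}$, tend to zero in $L^2(0,S)$. For $\delta_k$ the convergence is uniform, by (13). Along a further subsequence, $c/\sqrt{W_n(0)}$ therefore converges uniformly to a constant unit vector. After a fixed rotation of the plane, this vector is $1$.

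The limit functions have the following properties:

- $c$ is a real constant $c_0\ge0$, and $\mathrm{Re}\,H\equiv0$;
- (15) holds with $\dot c=0$, and $\dot h_k=k(h_0-h_k)$;
- $\rho$ satisfies the conclusions of Lemma 1, and $\int_0^SLV\le2\gamma S$.

Since $\mathrm{Re}\,h_1\equiv\mathrm{Re}\,h_2$, their derivatives agree. This means $\mathrm{Re}(h_0-h_1)=2\,\mathrm{Re}(h_0-h_1)$. Hence $\mathrm{Re}\,h_0=\mathrm{Re}\,h_1$, and this function is constant. As $h_0=(\alpha+j\omega)(\hat\phi-c_0)$, there is a constant $\beta$ with

$$
\alpha\,\mathrm{Re}\,\hat\phi-\omega\,\mathrm{Im}\,\hat\phi\equiv\beta\quad\text{on }[0,S].\tag{25}
$$

*Step 2: a pointwise bound on $\mathrm{Re}\,e$.* There is a subinterval $J$ of length $T'$ with $\int_JLV\le2\gamma T'$. In particular, $\int_J|e|^2\le3\gamma T'$. Using (25) to eliminate $\omega$ from the real part of (15), we find

$$
\mathrm{Re}\,\dot e=L\,\mathrm{Re}\,\xi-(a+\alpha)\,\mathrm{Re}\,e-\mathrm{Re}\big((\alpha+j\omega_r)\phi_r\big)+\beta+\alpha c_0.
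$$

Let $P=\pm\,\mathrm{Re}\,e\,|\mathrm{Re}\,e|$, with the sign chosen so that $\pm(\beta+\alpha c_0)\ge0$. Then

$$
\dot P\ge-2LV-2(a+\alpha)|e|^2-2|\alpha+j\omega_r|F|e|.
$$

Thus $P$ decreases by at most $C_1\sqrt\gamma$ between any two times of $J$. The first and the last unit subintervals of $J$ each contain a time at which $|P|\le3\gamma T'$. Comparison with the first time bounds $P$ from below, and comparison with the second bounds it from above. By (24), we get $|\mathrm{Re}\,e|\le F_0/2$ on the middle subinterval $J'$ of length $T$.

*Step 3: the contradiction.* The oscillation of $\rho$ on $J'$ is at least $5\pi/2$. So there is an interval $I\subset J'$ on which $\rho$, modulo $2\pi$, crosses $[-\pi/4,\pi/4]$ without leaving it.

The times in $I$ with $\rho\in[\pi/6,\pi/4]$ have measure at least $\pi/(12\Omega_M)$, and $\mathrm{Im}\,\phi_r\ge F_0/2$ at these times. If $\mathrm{Im}\,\hat\phi\le0$ at all of them, then $\int_J|e|^2\ge\pi F_0^2/(48\Omega_M)$, contrary to (24). So $\mathrm{Im}\,\hat\phi$ is positive somewhere in $I$. By symmetry it is also negative somewhere in $I$, and hence it vanishes at some time in $I$.

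At that time $\mathrm{Re}\,\hat\phi\ge F_0/\sqrt2-F_0/2>0$, so (25) gives $\beta>0$. The same argument for the arc $[3\pi/4,5\pi/4]$ gives $\beta<0$, a contradiction. ∎

## Appendix D. Proof of Theorem 1

Choose $\gamma^\star\le\min\{\gamma_0,mF_0^2/10\}$ satisfying (7), and fix $\gamma\le\gamma^\star$. Existence and boundedness follow from Lemma 4.

Let $w=y-\theta-\gamma\tilde\omega$. Since $\mu\,\hat\phi\wedge i=\dot\omega+\theta+d+\mu\,c\wedge i$, equation (4) gives

$$
\dot w=-\gamma w-\gamma^2\tilde\omega+\gamma(d+\mu\,c\wedge i).\tag{26}
$$

*Step 1: ultimate bounds independent of $r$ and $L_0$.* Fix $D\ge1$. For a signal $z$, define

$$
z^*=\lim_{\tau\to\infty}\ \sup\big\{|z(t)|:\ t\ge t_0+\tau,\ \text{solutions in }\mathcal F_r\text{ with }\|d\|\le D\big\}.
$$

By Lemma 4, $\eta^*$, $V^*$ and $\ell^*$ are finite. By Lemma 5, $W^*=0$. Apply Lemma 3 with $M=1$ and $t_1=t_0+\tau$. Letting first $t-t_1\to\infty$ and then $\tau\to\infty$, we obtain

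$$
\eta^*\le C(D+\ell^*),\qquad V^*\le C(1+\eta^*)^{2/3},\qquad \ell^*\le2V^*+C\log(2+\eta^*+V^*).
$$

Hence $\eta^*+V^*+\ell^*\le CD$. From (19), (26) and (4), it follows that

$$
x^*\le CD.\tag{27}
$$

For $D=1$, equation (13) also gives $h^*\le C$.

*Step 2: the case $\|d\|\le1$.* By Step 1, after a delay that is uniform over $\mathcal F_r$, we have

$$
W\le1,\qquad |\eta|+V+\ell\le C,\qquad |x|+|h|+\|d\|\le r_0,
$$

with $r_0$ independent of $r$. From then on the solution belongs to $\mathcal F_{r_0}$.

Let $\chi=\sqrt V$, which is a norm of $(e,\xi)$. Now $|f|\le C(\chi+|\eta|+\sqrt W)$. For $L_0$ large, (16) therefore gives

$$
D^+\chi\le-\tfrac14L_0\chi+C(|\eta|+\sqrt W).\tag{28}
$$

From one time unit later, say from $t_1$ on, we have $\chi\le C/L_0$. Consequently $LV=L_0e^\ell\chi^2\le C\chi$. Also, $|A-mF^2|\le C(\chi+\sqrt W)$. For $t\ge t_1$, equations (18), (19), (26), (4) and (9) then give

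$$
\begin{aligned}
D^+|\eta|&\le-mF_0^2|\eta|+|s-\theta|+|d|+C(\chi+\sqrt W),\\
D^+|w|&\le-\gamma|w|+\gamma^2|\eta|+\gamma|d|+C\chi+K_0\sqrt W,\\
D^+|s-\theta|&\le-\gamma|s-\theta|+\gamma|w|+\gamma^2|\eta|+C\chi,\\
\dot\ell&\le-\ell/C+C\chi.
\end{aligned}
$$

Here and below, $K_0$ denotes constants that may depend on $L_0$ and $r_0$ but not on $r$. Define

$$
U=|\eta|+\frac3\gamma|w|+\frac2\gamma|s-\theta|+\ell+\frac{\chi}{\sqrt{L_0}}.
$$

Adding the four inequalities and (28) with these weights, we obtain

$$
\begin{aligned}
D^+U\le{}&-\Big(mF_0^2-5\gamma-\frac{C}{\sqrt{L_0}}\Big)|\eta|-|w|-|s-\theta|-\frac\ell C\\
&-\Big(\frac{\sqrt{L_0}}4-C\Big)\chi+4|d|+K_0\sqrt W.
\end{aligned}
$$

Since $C$ does not depend on $L_0$ and $5\gamma\le mF_0^2/2$, both brackets are positive for all large $L_0$. Fix such an $L_0$. Then

$$
D^+U\le-\nu_1U+4|d|+K_0\sqrt W
$$

for some $\nu_1>0$ independent of $r$.

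By Lemma 5 applied to $\mathcal F_{r_0}$, $W$ decays exponentially from $W(t_1)$, with constants independent of $r$. Moreover, for $W\le1$ the quantity $U+\sqrt W$ is bounded above and below by fixed positive multiples of $|x|$. So there are $\nu,G>0$, independent of $r$, such that

$$
|x(t)|\le K_0e^{-\nu(t-t_1)}|x(t_1)|+G\|d\|,\qquad t\ge t_1.
$$

The delay $t_1-t_0$ is uniform over $\mathcal F_r$. On $[t_0,t_1]$, Lemma 4 and Gronwall's inequality give $|x(t)|\le K(|x(t_0)|+\|d\|)$. The two estimates together prove (23) when $\|d\|\le1$.

*Step 3: the case $1<\|d\|\le r$.* Apply (27) with $D$ the least power of two not smaller than $\|d\|$. Only finitely many values of $D$ occur for a given $r$. After enlarging $G$ independently of $r$, we therefore have $|x(t)|\le G\|d\|$ after a delay that is uniform over $\mathcal F_r$. Before that time, $|x(t)|\le K\le K\|d\|$ by Lemma 4. Enlarging $K$ gives (23). ∎
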